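\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Dom}{\mathfrak D}
\newcommand{\wt}{\mathcal W}
\newcommand{\wkr}{\omega_{k,r}^{\varphi}}
\newcommand{\wkrav}{\omega_{k,r}^{*\varphi}}
\newcommand{\Kkr}{K_{k,r}^{\varphi}}

\title{{\sc Weighted DT moduli and $K$-functionals: a short proof of the equivalence}
\thanks{{\it AMS classification:} 41A10, 41A17, 41A25. {\it Keywords and phrases:} Moduli of smoothness, averaged moduli, $K$-functionals, Steklov means.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
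\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kopotun, Leviatan and Shevchuk that their moduli $\wkr$ and $\wkrav$ are equivalent to a weighted $K$-functional, for all $1\le p\le\infty$ and $0<t\le2/k$. The upper estimate follows from Minkowski's inequality and the inequality between the arithmetic and geometric means. The lower estimate uses one Steklov mean, given by the same formula on the whole interval. There is no partition of the interval, no separate argument near the endpoints, and no appeal to the Ditzian--Totik theory. The constants do not depend on $p$.
\end{abstract}

\section{Motivation}

On the real line, the equivalence of the $k$th modulus of smoothness and the $K$-functional has a brief proof. In one direction, one writes the $k$th difference as an integral of the $k$th derivative and applies Minkowski's inequality. In the other, one tests the $K$-functional on a Steklov mean (see \cite[Chapter 6]{dl}).

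What becomes of this proof on $[-1,1]$, if the step is $h\sqrt{1-x^2}$ and the norm has a weight vanishing at $\pm1$? The equivalence remains true for the moduli of Kopotun, Leviatan and Shevchuk \cite[Theorem 2.7]{kls}, but the proofs that we know of are much longer.

In \cite{kls}, the upper estimate of the modulus is obtained from H\"older's inequality. This leads to singular integrals, which are treated in cases according to the position of $x$, the size of $h$ and the values of $k$ and $p$. The lower estimate is reduced to the equivalence theorem for the weighted Ditzian--Totik (DT) moduli \cite[Theorem 6.1.1]{dt} and its averaged version. That theorem, in turn, is proved by patching local approximants together, with the neighborhoods of the endpoints handled separately.

The later paper \cite{jac} covers Jacobi weights. Its upper estimate draws on the calculations of \cite{kls}, and its lower estimate passes through a realization functional, and so through weighted approximation by polynomials of degree about $1/t$. One could also patch together the local polynomials supplied by the weighted Whitney inequality \cite[Theorem 3.1]{whit}, but this inequality has an endpoint argument of its own.

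We show that both halves of the proof on the line can be kept. Three observations make this possible.
\begin{enumerate}[(a)]
\item After Minkowski's inequality, the only singular integral left is bounded by the $k$th power of $\int_{-1}^1(1-|s|)^{-1/2}ds$.
\item If the averaging in the Steklov mean is centered at $\lambda x$ instead of $x$, with $1-\lambda\sim t^2$, then it never leaves $(-1,1)$, and never visits points where the weight is much smaller than at $x$.
\item The $k$th derivative of this mean becomes an integral of $k$th differences by an explicit identity (Lemma~\ref{moments}).
\end{enumerate}
Only calculus, Fubini's theorem and the inequalities of H\"older and Minkowski are used without proof. The ideas taken from earlier work are identified in Remarks~\ref{credit1} and~\ref{credit2}.

\section{Introduction and definitions}

We keep the notation of \cite{kls}. Throughout, $k\in\N$, $r\in\N_0$, $1\le p\le\infty$, $\varphi(x):=\sqrt{1-x^2}$, and $\|\cdot\|_p$ is the norm of $L_p[-1,1]$. The letter $c$ stands for positive constants, not always the same, that depend at most on $k$ and $r$.

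\begin{definition}
Put $\B_p^0:=L_p[-1,1]$. For $r\ge1$, the class $\B_p^r$ consists of all $f$ such that $f^{(r-1)}$ is locally absolutely continuous in $(-1,1)$ and $\|\varphi^rf^{(r)}\|_p<\infty$.
\end{definition}

For $\delta>0$, let
\[
\Dom_\delta:=\bigl\{x\in(-1,1)\ \big|\ |x|+\delta\varphi(x)/2\le1\bigr\}
=\Bigl\{x\ \Big|\ |x|\le\frac{4-\delta^2}{4+\delta^2}\Bigr\}
\]
and
\[
\wt_\delta(x):=\bigl((1-x-\delta\varphi(x)/2)(1+x-\delta\varphi(x)/2)\bigr)^{1/2},\quad x\in\Dom_\delta .
\]
The $k$th symmetric difference is
\[
\Delta_h^k(F,x):=\sum_{i=0}^k(-1)^{k-i}\binom ki F\bigl(x+(i-k/2)h\bigr).
\]

\begin{definition}
The modulus and the averaged modulus of $f\in\B_p^r$ are
\begin{align*}
\wkr(f^{(r)},t)_p&:=\sup_{0<h\le t}\bigl\|\wt_{kh}^r\,\Delta^k_{h\varphi}(f^{(r)},\cdot)\bigr\|_{L_p(\Dom_{kh})},\\
\wkrav(f^{(r)},t)_p&:=\Bigl(\frac1t\int_0^t\bigl\|\wt_{kh}^r\,\Delta^k_{h\varphi}(f^{(r)},\cdot)\bigr\|_{L_p(\Dom_{kh})}^p\,dh\Bigr)^{1/p},
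\end{align*}
with the convention that $\wkrav:=\wkr$ if $p=\infty$.
\end{definition}

\begin{definition}[$K$-functional]
For $f\in\B_p^r$, put
\[
\Kkr(f^{(r)},t^k)_p:=\inf_{g\in\B_p^{k+r}}\bigl(\|\varphi^r(f^{(r)}-g^{(r)})\|_p+t^k\|\varphi^{k+r}g^{(k+r)}\|_p\bigr).
\]
\end{definition}

The statement below is \cite[Theorem 2.7]{kls}, with the additional information that the constants can be chosen independently of $p$.

\begin{theorem}\label{main}
Let $k\in\N$, $r\in\N_0$, $1\le p\le\infty$, $f\in\B_p^r$ and $0<t\le2/k$. Then
\[
c\,\Kkr(f^{(r)},t^k)_p\le\wkrav(f^{(r)},t)_p\le\wkr(f^{(r)},t)_p\le2^{k+1/p}\Kkr(f^{(r)},t^k)_p ,
\]
where $c=c(k,r)>0$.
\end{theorem}

The middle inequality says that a mean does not exceed a supremum. The last inequality is proved in Section~\ref{upper}, and the first in Section~\ref{lower}.

From now on we write $F:=f^{(r)}$ and $G:=g^{(r)}$. Note that $F$ is locally integrable in $(-1,1)$. Also, every $G\in C^\infty(-1,1)$ with $\|\varphi^{k+r}G^{(k)}\|_p<\infty$ may be used in the $K$-functional, since we can take for $g$ an $r$-fold primitive of $G$.

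\section{Auxiliary results}

For a given $\delta$, we denote
\[
u_s(x):=x+s\delta\varphi(x)/2,\quad x\in\Dom_\delta,\ -1\le s\le1 .
\]
These points belong to $[-1,1]$.

\begin{proposition}[Properties of $u_s$]\label{prop}
Let $0<\delta<2$, $x\in\Dom_\delta$ and $|s|\le1$.
\begin{enumerate}[\bf(i)]
\item $\wt_\delta(x)\le\varphi(u_s(x))$.
\item If $\delta\le1$, then $\min\{\varphi(u_{-1}(x)),\varphi(u_1(x))\}\le2\wt_\delta(x)$.
\item $(1-|s|)\varphi^2(x)\le\varphi^2(u_s(x))\le2\varphi^2(x)$.
\item $\|H\circ u_s\|_{L_p(\Dom_\delta)}\le2^{1/p}\|H\|_p$, for every $H\in L_p[-1,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\wt_\delta^2=(1-u_1)(1+u_{-1})$, which gives (i). If $\delta\le1$, the two factors add up to $2-\delta\varphi\ge1$, so one of them is at least $1/2$. If, say, $1+u_{-1}\ge1/2$, then $\varphi^2(u_1)\le2(1-u_1)\le4\wt_\delta^2$. This is (ii).

The function $\varphi^2$ is concave and nonnegative on $[-1,1]$. Hence (iii) follows from $u_s=(1-|s|)x+|s|u_{\pm1}$ (with the sign of $s$) and $x=(u_s+u_{-s})/2$.

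Finally, (iv) is a change of variable, because
\[
|u_s'(x)-1|\le\frac{\delta\varphi(x)}2\cdot\frac{|x|}{\varphi^2(x)}\le\frac{|x|}{1+|x|}\le\frac12 .\qedhere
\]
\end{proof}

It will be convenient to label a $k$th difference by its first and last nodes:
\[
\Delta F(a,b):=\sum_{j=0}^k(-1)^j\binom kj F\Bigl(a+\frac jk(b-a)\Bigr).
\]
Thus $|\Delta F(a,b)|=|\Delta F(b,a)|=\bigl|\Delta^k_{|b-a|/k}\bigl(F,\frac{a+b}2\bigr)\bigr|$. We also fix, once and for all, a function $\eta\in C^\infty(\R)$ that vanishes outside $[-1/2,1/2]$ and has integral $1$.

\begin{lemma}\label{moments}
Let $I$ be a compact interval of length $|I|>0$, and let $F\in L_1(I)$. If $\psi\in C^\infty(\R)$ vanishes outside $I$ and is orthogonal to all polynomials of degree $<k$, then
\[
\Bigl|\int_I\psi(a)F(a)\,da\Bigr|\le\frac{c\max|\psi|}{|I|}\int_I\int_I|\Delta F(a,b)|\,db\,da .
\]
\end{lemma}

\begin{proof}
By an affine change of variable, we may take $I=[-1,1]$. The function
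\[
\Psi(a):=\int_{-\infty}^a\frac{(a-y)^{k-1}}{(k-1)!}\,\psi(y)\,dy
\]
vanishes outside $I$, by the orthogonality. Moreover, $\Psi^{(k)}=\psi$, and so $|\Psi^{(i)}|\le2^k\max|\psi|$ for $0\le i\le k$. Put
\[
m(a,b):=D_1\cdots D_k\bigl[\Psi(a)\eta(b)\bigr],\quad\text{where}\quad D_j:=\frac{\partial}{\partial a}-\frac{k-j}j\,\frac{\partial}{\partial b}.
\]
Then $m$ vanishes outside $I\times I$ and $|m|\le c\max|\psi|$. Hence it is enough to verify the identity
\begin{equation}\label{identity}
\int_I\psi(a)F(a)\,da=\int_I\int_I m(a,b)\,\Delta F(a,b)\,db\,da .
\end{equation}
For $1\le j\le k$, the operator $D_j$ differentiates along the lines $a+\frac jk(b-a)=\mathrm{const}$. As the $D_j$ commute, $m$ has integral zero over each of these lines. By Fubini's theorem, the $j$th term of $\Delta F$ contributes nothing to \eqref{identity}. There remains the term $F(a)$, and $\int m(a,b)\,db=\Psi^{(k)}(a)=\psi(a)$, since $\eta$ has integral $1$ and its derivatives have integral $0$.
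\end{proof}

\begin{remark}\label{credit1}
Properties {\rm(i)} and {\rm(iv)} come from \cite[Proposition 3.1]{kls}. Lemma~{\rm\ref{moments}} is a dual form of Whitney's inequality in $L_1$; Brudnyi \cite{br} derived estimates of this kind from Whitney's inequality. Removing all terms of a difference but one by operators acting along their level lines is a classical device in the study of Fr\'echet's functional equation $($see \cite{al} for that equation in distributions$)$.
\end{remark}

\section{Proof of Theorem~\ref{main}: the upper estimate}\label{upper}

Since $\Dom_{kh}$ has measure zero for $h\ge2/k$, the last inequality of Theorem~\ref{main} is obtained from the next lemma by taking the supremum over $h\le t$ and the infimum over $g$.

\begin{lemma}
If $f\in\B_p^r$, $g\in\B_p^{k+r}$ and $0<h<2/k$, then
\[
\bigl\|\wt_{kh}^r\Delta^k_{h\varphi}(F,\cdot)\bigr\|_{L_p(\Dom_{kh})}\le2^{k+1/p}\bigl(\|\varphi^r(F-G)\|_p+h^k\|\varphi^{k+r}G^{(k)}\|_p\bigr).
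\]
\end{lemma}

\begin{proof}
Let $\delta:=kh$. The nodes of the difference are $u_{2i/k-1}(x)$, $0\le i\le k$. So, as in \cite{kls}, Proposition~\ref{prop}(i) and (iv) give
\[
\bigl\|\wt_\delta^r\Delta^k_{h\varphi}(F-G,\cdot)\bigr\|_{L_p(\Dom_\delta)}\le2^{k+1/p}\|\varphi^r(F-G)\|_p .
\]
For $x$ in the interior of $\Dom_\delta$, the usual integral form of the $k$th difference reads
\[
\Delta^k_{h\varphi(x)}(G,x)=\Bigl(\frac{h\varphi(x)}2\Bigr)^k\int_{[-1,1]^k}G^{(k)}(u_s(x))\,ds_1\cdots ds_k,\quad s:=\frac{s_1+\dots+s_k}k .
\]
By Proposition~\ref{prop}(i) and (iii), $\wt_\delta^r(x)\varphi^k(x)\le(1-|s|)^{-k/2}\varphi^{k+r}(u_s(x))$. By the inequality between the arithmetic and geometric means,
\[
1-|s|\ge\frac1k\sum_{i=1}^k(1-|s_i|)\ge\prod_{i=1}^k(1-|s_i|)^{1/k}.
\]
Hence Minkowski's inequality and Proposition~\ref{prop}(iv) yield
\[
\bigl\|\wt_\delta^r\Delta^k_{h\varphi}(G,\cdot)\bigr\|_{L_p(\Dom_\delta)}
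\le2^{1/p}\Bigl(\frac h2\int_{-1}^1\frac{dv}{\sqrt{1-|v|}}\Bigr)^k\|\varphi^{k+r}G^{(k)}\|_p .
\]
The last integral equals $4$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{main}: the lower estimate}\label{lower}

Fix $0<t\le2/k$, and put
\[
\delta:=\frac{kt}2\le1,\qquad\lambda:=\frac{4-\delta^2}{4+\delta^2}\ge\frac35,\qquad\rho(x):=\frac\delta2\,\varphi(\lambda x).
\]
Then $\Dom_\delta=[-\lambda,\lambda]$, so Proposition~\ref{prop} applies to the points $u_s(\lambda x)=\lambda x+s\rho(x)$ for every $x\in(-1,1)$. Let $I_x$ be the smallest closed interval containing $x$ and the two points $u_{\pm1/2}(\lambda x)$. Since $|x-\lambda x|\le1-\lambda=\rho(1)\le\rho(x)$, we have
\begin{equation}\label{interval}
I_x\subset[u_{-1}(\lambda x),u_1(\lambda x)]\quad\text{and}\quad\rho(x)\le|I_x|\le2\rho(x).
\end{equation}
Moreover,
\begin{equation}\label{weight}
\varphi^2(y)\ge\varphi^2(x)/2,\quad y\in I_x .
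\end{equation}
Indeed, by concavity it suffices to check this at $y=u_{\pm1/2}(\lambda x)$, where it follows from Proposition~\ref{prop}(iii) and $\varphi(\lambda x)\ge\varphi(x)$. In particular, $I_x\subset(-1,1)$ and $F\in L_1(I_x)$.

Both terms of the $K$-functional will be estimated pointwise by means of one function. For $a\in(-1,1)$, let $E(a)$ be the set of all $b\in(-1,1)$ with $|b-a|\le\delta\varphi(\frac{a+b}2)$, and put
\[
\Omega(a):=\Bigl(\int_{E(a)}\bigl|\min\{\varphi(a),\varphi(b)\}^r\Delta F(a,b)\bigr|^p\,\frac{db}{\delta\varphi(\frac{a+b}2)}\Bigr)^{1/p}.
\]
If $p=\infty$, this means the essential supremum of $\min\{\varphi(a),\varphi(b)\}^r|\Delta F(a,b)|$ over $b\in E(a)$.

\begin{lemma}\label{local}
We have $\|\Omega\|_p\le2^{r+2}\wkrav(F,t)_p$ and
\begin{equation}\label{mean}
\frac{\varphi^r(x)}{\rho(x)}\int_{I_x}|\Delta F(a,b)|\,db\le c\,\Omega(a),\quad x\in(-1,1),\ a\in I_x .
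\end{equation}
\end{lemma}

\begin{proof}
A pair $a<b$ with $b\in E(a)$ can be written uniquely as $a=y-kh\varphi(y)/2$, $b=y+kh\varphi(y)/2$, where $0<h\le t/2$ and $y\in\Dom_{kh}$. In these variables, $da\,db=k\varphi(y)\,dy\,dh$, and $\min\{\varphi(a),\varphi(b)\}\le2\wt_{kh}(y)$ by Proposition~\ref{prop}(ii). The pairs with $a>b$ are symmetric. Thus, for $p<\infty$,
\[
\|\Omega\|_p^p\le\frac{2k}\delta\int_0^{t/2}\int_{\Dom_{kh}}\bigl|2^r\wt_{kh}^r(y)\Delta^k_{h\varphi(y)}(F,y)\bigr|^p\,dy\,dh\le4\cdot2^{rp}\,\wkrav(F,t)_p^p .
\]
For $p=\infty$, the same substitution and Fubini's theorem give $\|\Omega\|_\infty\le2^r\wkr(F,t)_\infty$.

Now let $a,b\in I_x$. By \eqref{interval}, $\frac{a+b}2=u_s(\lambda x)$ for some $|s|\le1$, and $|b-a|\le2(1-|s|)\rho(x)$. By Proposition~\ref{prop}(iii),
\[
2(1-|s|)\rho(x)\le\delta\varphi\bigl(\tfrac{a+b}2\bigr)\le3\rho(x)\le3|I_x| .
\]
Hence $I_x\subset E(a)$, and H\"older's inequality gives
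\[
\frac1{|I_x|}\int_{I_x}\min\{\varphi(a),\varphi(b)\}^r|\Delta F(a,b)|\,db\le3^{1/p}\,\Omega(a).
\]
In view of \eqref{interval} and \eqref{weight}, this implies \eqref{mean}.
\end{proof}

We define the Steklov mean of $F$ by
\begin{equation}\label{steklov}
G(x):=F(x)-\int_{-1/2}^{1/2}\eta(s)\,\Delta F\bigl(x,\lambda x+s\rho(x)\bigr)\,ds,\quad x\in(-1,1).
\end{equation}

\begin{lemma}\label{pointwise}
The function $G$ belongs to $C^\infty(-1,1)$ and, for $x\in(-1,1)$,
\begin{align}
\varphi^r(x)|F(x)-G(x)|&\le c\,\Omega(x),\label{first}\\
t^k\varphi^{k+r}(x)|G^{(k)}(x)|&\le c\int_{-1}^1\Omega(u_s(\lambda x))\,ds.\label{second}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{first} follows from \eqref{mean} with $a=x$, after the substitution $b=\lambda x+s\rho(x)$ in \eqref{steklov}.

The term $F(x)$ cancels in \eqref{steklov}. Taking the argument of $F$ as the new variable in each of the other terms, we get $G(x)=\int N(x,y)F(y)\,dy$, where
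\begin{gather*}
N(x,y):=\sum_{j=1}^k(-1)^{j+1}\binom kj\frac kj\,\sigma(x)\,\eta\bigl(\sigma(x)\ell_j(x,y)\bigr),\\
\sigma:=1/\rho,\qquad\ell_j(x,y):=\frac kj(y-x)+(1-\lambda)x .
\end{gather*}
The kernel $N$ is infinitely differentiable in $(-1,1)\times\R$ and vanishes on the open set where $y\notin I_x$. By \eqref{weight}, the intervals $I_x$ stay in a compact subset of $(-1,1)$ when $x$ does. Therefore $G\in C^\infty(-1,1)$ and
\[
G^{(k)}(x)=\int_{I_x}\psi_x(y)F(y)\,dy,\quad\text{where}\quad\psi_x(y):=\partial_x^kN(x,y).
\]
If $P$ is a polynomial of degree $<k$, then $\Delta P\equiv0$, and so $\int N(x,y)P(y)\,dy=P(x)$. Differentiating this $k$ times, we see that $\psi_x$ is orthogonal to $P$.

Next, we bound $\psi_x$. The $i$th derivative of $1/\varphi$ is a polynomial times $\varphi^{-1-2i}$, and $\rho(x)\le1-|\lambda x|\le\varphi^2(\lambda x)$. Hence $|\sigma^{(i)}|\le c\sigma^{i+1}$ for $0\le i\le k$. Since $\ell_j$ is linear and $|\partial_x\ell_j|\le k$, at the points where $|\sigma\ell_j|\le1/2$ we have
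\[
|\partial_x^i(\sigma\ell_j)|\le|\sigma^{(i)}\ell_j|+ik|\sigma^{(i-1)}|\le c\sigma^i,\quad1\le i\le k .
\]
Near all other points, $\eta(\sigma\ell_j)$ vanishes. The chain rule now gives $|\partial_x^i[\eta(\sigma\ell_j)]|\le c\sigma^i$, and the Leibniz rule gives $|\psi_x|\le c\rho^{-k-1}(x)$.

Applying Lemma~\ref{moments} on $I_x$, and then \eqref{mean} and \eqref{interval}, we obtain
\begin{align*}
\varphi^r(x)\rho^k(x)|G^{(k)}(x)|&\le\frac{c\,\varphi^r(x)}{\rho^2(x)}\int_{I_x}\int_{I_x}|\Delta F(a,b)|\,db\,da\\
&\le\frac c{\rho(x)}\int_{I_x}\Omega(a)\,da\le c\int_{-1}^1\Omega(u_s(\lambda x))\,ds .
\end{align*}
Since $t\varphi(x)\le t\varphi(\lambda x)=4\rho(x)/k$, this proves \eqref{second}.
\end{proof}

It remains to take norms. By Proposition~\ref{prop}(iv), $\|\Omega(u_s(\lambda\,\cdot))\|_p\le(2/\lambda)^{1/p}\|\Omega\|_p\le4\|\Omega\|_p$ for each $|s|\le1$. Hence Lemma~\ref{pointwise}, Minkowski's inequality and Lemma~\ref{local} imply
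\[
\|\varphi^r(F-G)\|_p+t^k\|\varphi^{k+r}G^{(k)}\|_p\le c\|\Omega\|_p\le c\,\wkrav(F,t)_p .
\]
The right-hand side is finite by Section~\ref{upper}, so $G$ may be used in the $K$-functional. Thus $\Kkr(F,t^k)_p\le c\,\wkrav(F,t)_p$, and Theorem~\ref{main} is proved. \qed

\begin{remark}\label{credit2}
Subtracting from $F$ an average of its $k$th differences is the classical Steklov construction, and mollifiers with a variable step are familiar from the theory of Sobolev spaces \cite{bu}. A step of size $\rho\sim t\varphi+t^2$, and the $L_p$-norm of a local integral modulus such as $\Omega$, are the ingredients of Ivanov's moduli $($see \cite{iv} and \cite[Section 16]{d20}$)$. Rescaling the step by $\varphi(y)$, as in Lemma~{\rm\ref{local}}, also occurs in \cite[Lemma 6.1]{kls}.
\end{remark}

\begin{remark}
The same proof gives the extension to Jacobi weights \cite[Corollary 1.7]{jac}. For $\alpha,\beta\ge0$, replace $\varphi^r$ by $w(x):=(1-x)^\alpha(1+x)^\beta$, and $\wt_\delta^r$ by $W:=(1-u_1)^\alpha(1+u_{-1})^\beta$, and let the constants depend on $\alpha$ and $\beta$. The weights entered only through Proposition~{\rm\ref{prop}(i), (ii)} and \eqref{weight}. The proofs of the first two give $W\le w(u_s)$ and $\min\{w(u_{-1}),w(u_1)\}\le4^{\max\{\alpha,\beta\}}W$. As for the third, if $|s|\le1/2$, then
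\[
1\pm u_s(\lambda x)\ge(1\pm\lambda x)/2\ge\lambda(1\pm x)/2 ,
\]
so that $w(y)\ge(3/10)^{\alpha+\beta}w(x)$ for $y\in I_x$.
\end{remark}

\end{document}
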